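\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{{\cal D}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Proof}{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\Large\bf FIRST INTEGRALS AND CONVERGENCE OF THE\\[4pt] ANOMALY FLOW ON UNIMODULAR LIE GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small The Anomaly flow on three-dimensional complex unimodular Lie groups was studied by D.H. Phong, S. Picard, and X. Zhang, who found that its behavior depends on the initial data. We show that it has explicit first integrals. These determine its behavior for every left-invariant initial metric and every connection on the Yano-Gauduchon line, and give a necessary and sufficient condition for convergence in closed form. We also allow an arbitrary invariant gauge bundle, and classify the stationary points and the long-time behavior of the coupled flow on $SL(2,{\bf C})$.}
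\end{abstract}

\section{Introduction}

The Anomaly flow was introduced by Phong, Picard, and Zhang \cite{PPZ1} as a way of solving the Hull-Strominger system \cite{H,S}. It can fail to converge even when the system has a solution, so a basic problem is to identify the initial data for which it does converge. The results on torus fibrations \cite{PPZ2} and on fibrations over Riemann surfaces \cite{FHP} concern data which are sufficiently large or sufficiently small.

\medskip
Complex unimodular Lie groups are a natural place to look for a complete answer. Fei and Yau \cite{FeY} solved the Hull-Strominger system on them, using connections on the Yano-Gauduchon line \cite{G}. The corresponding flow, with a flat gauge bundle, was examined in \cite{PPZ}. Theorem 2 of that paper identifies the stationary points, shows that they are unstable in the non-Abelian cases, and treats special families of initial metrics. On $SL(2,{\bf C})$, linearization among diagonal metrics gives a local stable surface, whose identification was left open there.

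\medskip
Most of what is known beyond this on complex Lie groups concerns the flow without the term $\Tr(Rm\wedge Rm)$. By Fei and Phong \cite{FP}, it is then a rescaling of the positive Hermitian curvature flow, which was analyzed by Ustinovskiy \cite[Example 5.2]{U} on $SL(2,{\bf C})$, and by Pujia \cite{P1} and Stanfield \cite{St1,St2} on nilpotent, almost-Abelian, and special linear groups. With the curvature term, the flow has been studied on $2$-step nilmanifolds by Pujia and Ugarte \cite{PU}, including some non-flat bundles, and on a class of solvmanifolds by Pujia \cite{P2}. For estimates on the coupled flow without symmetry, see Suan \cite{Su}.

\medskip
In this paper we solve the problem considered in \cite{PPZ} for all initial metrics and all values of the parameters, and we then drop the assumption that the gauge bundle is flat.

\medskip
Let $X$ be a complex $3$-dimensional unimodular Lie group with Lie algebra $\g$, and let $\Omega$ be a non-zero left-invariant $(3,0)$-form. All metrics are left-invariant, so everything descends to quotients $\Gamma\backslash X$. With a flat bundle, the Anomaly flow is
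\begin{equation}\label{AF}
\p_t(\|\Omega\|_\om\,\om^2)=i\p\bar\p\om-\frac{\alpha'}{4}\Tr(Rm\wedge Rm).
\end{equation}
Here $\|\Omega\|_\om^2\,\om^3/3!=i\Omega\wedge\bar\Omega$, and $Rm$ is the curvature of the connection $\nabla^{(\kappa)}$ on the Yano-Gauduchon line, with $\kappa=0$ for Chern and $\kappa=1$ for Bismut. As in \cite{PPZ}, set
\[
\tau=2\kappa^2(2\kappa-1),\qquad \beta=\frac{\alpha'\tau}{4}.
\]
Let $r=\dim[\g,\g]$. The values $r=0,1,2,3$ correspond to the Abelian case, the nilpotent case, the solvable case, and $SL(2,{\bf C})$. We call a basis of $\g$ {\it standard} if
\[
[e_2,e_3]=n_1e_1,\qquad [e_3,e_1]=n_2e_2,\qquad [e_1,e_2]=n_3e_3,
\]
with $n_a=1$ for $a\le r$ and $n_a=0$ for $a>r$, and if $\Omega=e^1\wedge e^2\wedge e^3$ up to a phase. We scale $\Omega$ so that such bases exist, which only rescales time. By Lemma \ref{Milnor} below, each metric has a {\it Milnor frame}, that is, a standard basis in which
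\[
\om=\sum_a\lambda_a\,ie^a\wedge\bar e^a,\qquad \lambda_1\le\dots\le\lambda_r .
\]
Set $u_a=\lambda_1\lambda_2\lambda_3/\lambda_a^2$. The numbers $u_1\ge\dots\ge u_r$ do not depend on the frame, since $u_1^{-1/2},\dots,u_r^{-1/2}$ are the non-zero singular values of the bracket $\Lambda^2\g\to\g$. For $\beta>0$ we define
\begin{equation}\label{Ddef}
\D(\om)=\sum_{a\le r}D_a,\qquad D_a=\frac{u_a\,e^{-u_a/\beta}}{\prod_{b\le r,\ b\ne a}(u_b-u_a)} .
\end{equation}
Up to sign, $\D$ is a divided difference of $ue^{-u/\beta}$, so it extends analytically to the case where some of the $u_a$ coincide.

Let $[0,T)$ be the maximal interval of existence. We say that the flow {\it converges} if $T=\infty$ and the solution has a positive-definite limit, which is then a stationary point. It {\it collapses} if $T<\infty$ and $\om(t)\to0$. It {\it expands} if all the eigenvalues of $\om(t)$ with respect to $\om(0)$ tend to $+\infty$ as $t\to T$.

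\begin{theorem}\label{Main1}
Let $r=2$ or $r=3$, and consider the flow \eqref{AF} with any initial metric $\om_0$. If $\beta\le0$, the flow expands. If $\beta>0$, then:

{\rm (a)} The flow converges if $\D(\om_0)=0$, and it does so exponentially fast. It collapses if $\D(\om_0)<0$, and it expands if $\D(\om_0)>0$.

{\rm (b)} The set $\{\D=0\}$ is a real-analytic hypersurface in the space of metrics, which meets each ray $\{m\om_0:\ m>0\}$ exactly once.

{\rm (c)} If $u_1,\dots,u_r$ are distinct, the ratios $D_a/D_b$ are constant along the flow.
\end{theorem}

Thus, on $SL(2,{\bf C})$, the flow converges exactly when the three points with abscissas $u_1,u_2,u_3$ on the graph of $ue^{-u/\beta}$ are collinear, counting multiplicities. This is the stable surface sought in \cite{PPZ}. In the solvable case, Theorem \ref{Main1} also corrects the description of the convergent solutions given there; see \S\ref{Remarks}.

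\medskip
The next theorem gives the exact rates. We write $A\sim B$ if $A/B\to1$ as $t\to T$, and $A\approx B$ if $A/B$ has a finite positive limit.

\begin{theorem}\label{Main2}
For any $\beta\in{\bf R}$, the solution of \eqref{AF} stays diagonal in any Milnor frame of $\om_0$, and its eigenvalues behave as follows.

{\rm (a)} If $r=0$, they are constant. If $r=1$, then $\lambda_1$ is constant, and $\lambda_a(t)=\lambda_a(0)\big(1+\frac12\lambda_1u_1(0)^{-1/2}\,t\big)$ for $a=2,3$.

{\rm (b)} If $r=2$, then $p=\sqrt{u_3}$ is constant. A convergent solution tends to $(p\sqrt\beta,p\sqrt\beta,\beta)$. An expanding solution has $T=\infty$, $\lambda_1\sim\lambda_2\approx e^{pt/2}$, and $\lambda_3\approx e^{pt}$. A collapsing solution has $\lambda_1\approx\lambda_2\approx(T-t)^{1/2}$ and $\lambda_3\sim p\beta(T-t)$.

{\rm (c)} If $r=3$, a convergent solution tends to $(2\beta,2\beta,2\beta)$. An expanding solution has $T<\infty$ and $\lambda_a\sim4(T-t)^{-2}$ for all $a$. A collapsing solution satisfies
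\[
\begin{array}{ll}
\lambda_1\approx T-t,\quad \lambda_2\approx\lambda_3\approx(T-t)^{1/2}&\quad\mbox{if }\lambda_1(0)<\lambda_2(0),\\[3pt]
\lambda_1=\lambda_2\approx(T-t)^{3/2},\quad\lambda_3\approx T-t&\quad\mbox{if }\lambda_1(0)=\lambda_2(0)<\lambda_3(0),\\[3pt]
\lambda_1=\lambda_2=\lambda_3\sim\beta^2(T-t)^2&\quad\mbox{if }\lambda_1(0)=\lambda_3(0).
\end{array}
\]

{\rm (d)} If $r\geq 1$, the solution exists for all negative times if and only if $r\ge2$, $\beta\ge0$, and $\lambda_{r-1}(0)=\lambda_r(0)$.
\end{theorem}

We turn to non-flat bundles. An invariant holomorphic vector bundle is a product $E=X\times W$ with $\bar\p_E=\bar\p+\sum_a\rho(e_a)\bar e^a$, where $\rho:\g\to{\rm End}(W)$ is a conjugate-linear homomorphism of Lie algebras. An invariant metric on $E$ is a Hermitian inner product $H$ on $W$, and we denote its Chern curvature by $F$. The coupled Anomaly flow \cite{PPZ1} is
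\begin{equation}\label{CAF}
\p_t(\|\Omega\|_\om\om^2)=i\p\bar\p\om-\frac{\alpha'}4\big(\Tr(Rm\wedge Rm)-\Tr(F\wedge F)\big),\qquad H^{-1}\p_tH=-\nu\,i\Lambda_\om F,
\end{equation}
where the normalization $\nu>0$ is arbitrary. When $r=3$, we let $\ell_j$ be the dimensions of the irreducible summands of $\rho$, and set
\[
\gamma=\frac{\alpha'}{24}\sum_j\ell_j(\ell_j^2-1).
\]
The Milnor frames of $\om(t)$, in which the $\lambda_a$ are computed, may now depend on $t$.

\begin{theorem}\label{Main3}
Let $\alpha'>0$, and consider the flow \eqref{CAF} on any invariant bundle, with any invariant initial data $(\om_0,H_0)$.

{\rm (a)} If $r\le2$, the flow converges if and only if $\rho$ is a direct sum of one-dimensional representations and the flow \eqref{AF} starting from $\om_0$ converges.

{\rm (b)} If $r=3$, stationary points exist if and only if $\gamma<2\beta$. They are the pairs $(\om,H)$ such that, in a Milnor frame, the $\rho(e_a)$ are skew-Hermitian and $(\lambda_1,\lambda_2,\lambda_3)$ is either
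\[
(2\beta-\gamma)\,(1,1,1)\qquad\mbox{or, if }\gamma>\beta,\qquad(2\beta-\gamma)\Big(1,\frac{\beta}{\gamma-\beta},\frac{\beta}{\gamma-\beta}\Big).
\]
All of them are unstable.

{\rm (c)} If $r=3$, exactly one of the following holds:

\quad{\rm (i)} the flow expands, $T<\infty$, and $(T-t)^2\om(t)\to4\sum_a ie^a\wedge\bar e^a$ for a standard basis;

\quad{\rm (ii)} the flow collapses;

\quad{\rm (iii)} $(\om(t),H(t))$ converges to a solution of the Hull-Strominger system;

\quad{\rm (iv)} $T=\infty$, $\lambda_1\to\beta$, and $\lambda_2\sim\lambda_3\sim\frac12\sqrt\beta\,(\gamma-\beta)\,t$.

\noindent If $\beta\le0$, then {\rm (i)} holds. Case {\rm (iv)} occurs for some initial data if and only if $\gamma>\beta>0$.

{\rm (d)} If $r=3$, $\beta>0$, and $\gamma\le\beta$, the flow converges if and only if $T=\infty$. Moreover, for every $(\om_0,H_0)$ there is $m>0$ such that the flow starting from $(m\om_0,H_0)$ converges.
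\end{theorem}

The stationary points with equal eigenvalues are those of Fei and Yau \cite[\S4]{FeY}. The others appear to be new. For instance, the Bismut connection and three copies of the $2$-dimensional representation give $\beta=\alpha'/2$, $\gamma=3\alpha'/4$, and the solution $\frac{\alpha'}4(1,2,2)$.

\medskip
In \S2, we recall the curvature formulas and diagonalize the flow \eqref{AF}. The first integrals are derived in \S3.1, and Theorems \ref{Main1} and \ref{Main2} are proved in \S3.2 and \S3.3. The coupled flow need not stay diagonal. It is controlled by a monotonicity formula, obtained in \S4.1, from which Theorem \ref{Main3} is deduced in \S4.2.

\section{Curvature forms and Milnor frames on Lie groups}

In this section we reduce the flow \eqref{AF} to a system for $u_1,\dots,u_r$. Throughout, a dot denotes $\p_t$, the letters $C,c$ denote positive constants, and $\langle A,B\rangle=\Tr(AB^*)$ for endomorphisms.

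\subsection{Evaluation of the $(2,2)$-forms}

To a Hermitian form $K$ on $\g$, linear in its first argument, we associate the $(2,2)$-form
\[
[K]=\sum_{a,b}K(e_a,e_b)\,de^a\wedge d\bar e^b ,
\]
which is independent of the basis. Let $g$ be the Hermitian form of $\om$, and set
\[
K_g(v,w)=\Tr(\ad_v\,\ad_w^*),\qquad K_H(v,w)=\Tr(\rho(v)^*\rho(w)).
\]
We also write $\rho_a=\rho(e_a)$ and $M_a=[\rho_a,\rho_a^*]$. The following formulas are due to Fei and Yau \cite{FeY}. We include a short proof in order to fix the constants.

\begin{lemma}\label{forms}
We have $i\p\bar\p\om=[g]$, $\Tr(Rm\wedge Rm)=\tau[K_g]$, and $\Tr(F\wedge F)=2[K_H]$. In a Milnor frame, $i\Lambda_\om F=\sum_aM_a/\lambda_a$.
\end{lemma}

\Proof The first formula holds because the forms $e^a$ are holomorphic. Next, let $\theta$ be an endomorphism-valued invariant $(1,0)$-form with $d\theta=-\theta^2$, and let $\eta=-\theta^*$, so that $d\eta=-\eta^2$. The connection $d+\kappa(\theta+\eta)$ has curvature
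\[
R=(\kappa^2-\kappa)(\theta^2+\eta^2)+\kappa^2(\theta\eta+\eta\theta).
\]
The trace of a product of four $1$-forms changes sign when the last factor is moved to the front. Hence all terms of $\Tr(R\wedge R)$ cancel except multiples of $\Tr(\theta^2\eta^2)$, and
\[
\Tr(R\wedge R)=2\big((\kappa^2-\kappa)^2-\kappa^4\big)\Tr(\theta^2\eta^2)=2\kappa^2(2\kappa-1)\,\Tr(d\theta\wedge d\theta^*).
\]
By \cite[Lemma 1]{PPZ}, $\nabla^{(\kappa)}$ is of this form with $\theta=\sum\ad_{e_a}e^a$. The Chern connection of $E$ is of this form with $\kappa=1$ and $\eta=\sum\rho_a\bar e^a$, and its curvature is $F=\sum[\rho_b,\rho_a^*]\,e^a\wedge\bar e^b$. The remaining formulas follow. Q.E.D.

\subsection{Diagonalization of the flow}

The next lemma is the Hermitian analogue of a well-known construction of Milnor \cite{M}. It is convenient to use the variables $\psi_a=\sqrt{u_a}$, for which
\begin{equation}\label{lampsi}
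\lambda_1=\psi_2\psi_3,\qquad\lambda_2=\psi_3\psi_1,\qquad\lambda_3=\psi_1\psi_2 .
\end{equation}

\begin{lemma}\label{Milnor}
Every metric has a Milnor frame. When $r=3$, the standard bases form one orbit of $SO(3,{\bf C})$.
\end{lemma}

\Proof In an orthonormal basis $v_a$, write $[v_a,v_b]=\sum\epsilon_{abc}N_{cd}v_d$. Unimodularity says that $N$ is symmetric. The change of basis $v_a\to\sum U_{ab}v_b$ replaces $N$ by $(\det U)\,(U^{-1})^TNU^{-1}$. By Takagi's factorization \cite[\S4.4]{HJ}, there is a unitary $U$ for which $(U^{-1})^TNU^{-1}$ is diagonal with entries $\mu_a\geq0$. Multiplying $U$ by a phase multiplies the new matrix $N$ by the same phase, so we may assume that $N={\rm diag}(\mu_a)$, with $0<\mu_1\le\dots\le\mu_r$ and $\mu_a=0$ for $a>r$.

Take $\psi_a=1/\mu_a$ for $a\le r$. If $r<3$, choose the remaining $\psi_a>0$ so that $\psi_1\psi_2\psi_3=\|\Omega\|_\om^{-1}$. With $\lambda_a$ as in \eqref{lampsi}, the basis $e_a=\sqrt{\lambda_a}\,v_a$ has the required brackets, and also the required volume form if $r<3$. If $r=3$, the transformation rule shows that $U$ preserves $N=I$ exactly when $U\in SO(3,{\bf C})$, so the condition on the volume form is automatic. Q.E.D.

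\begin{lemma}\label{ODE}
The flow \eqref{AF} stays diagonal in a Milnor frame of $\om_0$, and is given by
\begin{equation}\label{psi}
2\dot\psi_1=n_1\Big(\psi_2\psi_3-\beta\Big(n_3\frac{\psi_2}{\psi_3}+n_2\frac{\psi_3}{\psi_2}\Big)\Big)
\end{equation}
and its cyclic permutations. In particular $u_a$ is constant for $a>r$. If a prime denotes the derivative in $s=\int_0^t\psi_1\psi_2\psi_3\,dt$, then
\begin{equation}\label{u}
u_a'=1-\beta\sum_{b\le r,\ b\ne a}\frac1{u_b},\qquad a\le r.
\end{equation}
\end{lemma}

\Proof Let $\chi_1=e^2\wedge e^3$, $\chi_2=e^3\wedge e^1$, $\chi_3=e^1\wedge e^2$, so that $de^a=-n_a\chi_a$. For a diagonal metric, $\|\Omega\|_\om=(\lambda_1\lambda_2\lambda_3)^{-1/2}$ and
\begin{equation}\label{lhs}
\|\Omega\|_\om\om^2=2\sum_a\psi_a\,\chi_a\wedge\bar\chi_a .
\end{equation}
The matrices $\ad_{e_a}$ have their non-zero entries in different positions, so $K_g$ is diagonal, and $K_g(e_1,e_1)=n_3\lambda_3/\lambda_2+n_2\lambda_2/\lambda_3$. By Lemma \ref{forms}, a family of diagonal metrics solves \eqref{AF} if and only if \eqref{psi} holds. The map $\om\mapsto\|\Omega\|_\om\om^2$ is essentially $g\mapsto(\det g)^{1/2}g^{-1}$, which is an analytic diffeomorphism of the cone of positive matrices. So \eqref{AF} is an analytic ODE, and the first claim follows by uniqueness. Dividing \eqref{psi} by $\psi_2\psi_3$ gives \eqref{u}. Q.E.D.

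\section{The Anomaly flow with a flat bundle}

We now integrate the system \eqref{u}. Its maximal interval $[0,s_*)$ corresponds to $[0,T)$.

\subsection{First integrals}

Let $r\ge2$. In \S3.1 and \S3.2, indices run from $1$ to $r$. Subtracting two of the equations \eqref{u} gives
\begin{equation}\label{diff}
(u_a-u_b)'=-\frac{\beta}{u_au_b}\,(u_a-u_b).
\end{equation}
Hence equalities and strict inequalities among the $u_a$ are preserved. For $\beta>0$, set
\[
\sigma=\sum_au_a,\qquad \hat u=(r-1)\beta,\qquad f(u)=ue^{-u/\beta}.
\]

\begin{lemma}\label{integral}
Let $\beta>0$. Then $e^{(\sigma-s)/\hat u}\,\D$ is constant along the flow. So is $e^{(\sigma-s)/\hat u}D_a$, whenever $u_a$ differs from all the other $u_b$.
\end{lemma}

\Proof By \eqref{u} and \eqref{diff},
\[
(\log|D_a|)'=\Big(\frac{u_a'}{u_a}+\sum_{b\ne a}\frac{\beta}{u_au_b}\Big)-\frac{u_a'}\beta
=\frac1{u_a}-\frac1\beta+\sum_{b\ne a}\frac1{u_b}.
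\]
The right hand side does not depend on $a$. Since $\sigma'=r-\hat u\sum_b1/u_b$, it equals $(1-\sigma')/\hat u$. This proves the second claim. Summing over $a$ gives $\D'=(1-\sigma')\D/\hat u$ where the $u_a$ are distinct. Both sides are continuous functions of $(u_1,\dots,u_r)$, so the identity holds everywhere. Q.E.D.

\medskip
In the notation of divided differences, $\D=(-1)^{r-1}f[u_1,\dots,u_r]$. The mean value theorem for divided differences gives
\begin{equation}\label{mvt}
\D=\frac{(-1)^{r-1}f^{(r-1)}(\xi)}{(r-1)!}=\frac{(\xi-\hat u)\,e^{-\xi/\beta}}{(r-1)!\,\beta^{r-1}}\qquad\mbox{for some }\xi\in[u_r,u_1].
\end{equation}
In particular, $\D$ is a bounded function.

\subsection{Proof of Theorem \ref{Main1}}

If $\beta\le0$, the $u_a$ increase and $1\le u_a'\le C$. Thus $s_*=\infty$ and $u_a\to\infty$, and the flow expands by \eqref{lampsi}. Assume now that $\beta>0$. Part (c) follows from Lemma \ref{integral}, which also shows that the sign of $\D$ is preserved. For part (a), we distinguish three cases.

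\medskip
Suppose first that $s_*<\infty$. Since $u_a-s$ is decreasing, each $u_a$ has a finite limit at $s_*$, and $u_r\to0$ by maximality. If the limit of $u_{r-1}$ were positive, then $u_r'$ would be bounded, so that $u_r\le C(s_*-s)$. This would give $u_{r-1}'\le1-c/(s_*-s)$, which is impossible for a positive function. Therefore
\begin{equation}\label{twozero}
u_{r-1}\to0,\qquad u_r\to0,
\end{equation}
and $\om(t)\to0$ by \eqref{lampsi}. By \eqref{psi}, we eventually have $\dot\psi_{r-1}\le-c$, so $T<\infty$ and the flow collapses. If $r=2$, then $\D$ tends to $-f'(0)=-1$. If $r=3$ and $u_1\to v\geq0$, then $\D$ tends to $f[v,0,0]=(e^{-v/\beta}-1)/v$, read as $-1/\beta$ for $v=0$. These limits are negative, so $\D(\om_0)<0$.

\medskip
Suppose next that $s_*=\infty$ and $\D(\om_0)\ne0$. As $\D$ is bounded, Lemma \ref{integral} forces $\sigma\to\infty$. The differences $u_a-u_b$ are bounded by \eqref{diff}, so every $u_a$ tends to infinity and the flow expands. By \eqref{mvt}, $\D$ is eventually positive, so $\D(\om_0)>0$.

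\medskip
Suppose finally that $s_*=\infty$ and $\D(\om_0)=0$. Then \eqref{mvt} shows that $u_r\le\hat u\le u_1$ for all $s$. Since $u_1-u_r$ is non-increasing, the $u_a$ are bounded, and \eqref{diff} shows that $u_1-u_r$ decays exponentially in $s$. Thus $u_a\to\hat u$ exponentially. As $ds/dt$ has a positive limit, $T=\infty$ and the convergence is exponential in $t$.

The three cases are exhaustive and give three different signs of $\D(\om_0)$. This proves (a).

\medskip
For (b), note that
\[
\D=-\frac1{2\pi i}\oint\frac{f(\zeta)\,d\zeta}{\prod_a(u_a-\zeta)},
\]
where the contour encloses all the $u_a$. The $1/u_a$ are the non-zero eigenvalues of the matrix $NN^*$ from the proof of Lemma \ref{Milnor}, which has constant rank. Hence the coefficients of the denominator are real-analytic in $\om$, and so is $\D$.

Next, $\D(m\om_0)=m^{2-r}G(m)$, where $(-1)^{r-1}G(m)$ is the divided difference of $ue^{-mu/\beta}$ at the points $u_a(0)$. By \eqref{mvt}, $G$ is negative for small $m>0$ and positive for large $m$. It is annihilated by $\prod_a(\p_m+u_a(0)/\beta)$, so by Rolle's theorem it has at most $r-1$ real zeros, counted with multiplicity. When $r=3$, one of them is $m=0$. Thus $G$ has exactly one positive zero, and this zero is simple. In particular $d\D\ne0$ on $\{\D=0\}$. The proof of Theorem \ref{Main1} is complete.

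\subsection{Proof of Theorem \ref{Main2}}

The solution is diagonal by Lemma \ref{ODE}, and the limits of the convergent solutions follow from $u_a\to\hat u$. For an expanding solution with $r\ge2$, we have $s_*=\infty$ and $u_a'\to1$ for $a\leq r$. Hence $u_a'=1+O(1/s)$ and
\begin{equation}\label{logs}
u_a=s+O(\log s),\qquad a\le r.
\end{equation}
For a collapsing solution, \eqref{twozero} holds, and by Lemma \ref{integral} each $D_a$ that is defined has a finite non-zero limit. We now take the groups in turn.

\subsubsection{The Abelian and nilpotent cases}

If $r=0$, all the $\psi_a$ are constant. If $r=1$, then $\psi_2$ and $\psi_3$ are constant and $2\dot\psi_1=\lambda_1$. This gives (a), and shows that $\psi_1$ vanishes at a finite negative time.

\subsubsection{The solvable case}

Here $\psi_3=p$, and
\begin{equation}\label{sol}
2\dot\psi_1=p\Big(\psi_2-\frac\beta{\psi_2}\Big),\qquad2\dot\psi_2=p\Big(\psi_1-\frac\beta{\psi_1}\Big).
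\end{equation}
For an expanding solution, $p\,dt=ds/\sqrt{u_1u_2}$ and \eqref{logs} show that $pt-\log s$ has a finite limit. Hence $T=\infty$ and $u_1\sim u_2\approx e^{pt}$. For a collapsing solution,
\[
2\dot\lambda_3=p(u_1+u_2-2\beta)\to-2p\beta .
\]
Either $u_1=u_2$, or $D_1/D_2=-f(u_1)/f(u_2)$ is constant. In both cases $u_1\approx u_2$, so $\psi_1\approx\psi_2\approx(T-t)^{1/2}$. This proves (b).

Suppose that the solution exists for all $t<0$. Then $\beta\ge0$, since otherwise $\dot\psi_1\ge p\sqrt{|\beta|}$. By \eqref{sol}, $2\p_t(\psi_1-\psi_2)\le-p(\psi_1-\psi_2)$. If $\psi_1>\psi_2$, then $\psi_1\to\infty$ and $\dot\psi_2\to+\infty$ as $t\to-\infty$, contradicting $\psi_2>0$. Conversely, if $\beta\ge0$ and $\psi_1=\psi_2$, then $\dot u_1=p(u_1-\beta)$, and $u_1$ is positive for all $t<0$. This proves (d) for $r=2$.

\subsubsection{The semi-simple case}

Write $(x,y,z)=(\psi_1,\psi_2,\psi_3)$, so that $x\ge y\ge z$, and let $\delta=y-z$. From \eqref{psi},
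\begin{equation}\label{twoeq}
2\dot\delta=-\delta\Big(x+\beta\,\frac{x^2-yz}{xyz}\Big),\qquad 2\p_t(yz)=x(y^2+z^2-2\beta)-\beta\,\frac{y^2+z^2}{x}.
\end{equation}
For an expanding solution, $\lambda_a\sim s$ and $T-t=\int_s^\infty(u_1u_2u_3)^{-1/2}ds\sim2s^{-1/2}$, as claimed. For a collapsing solution there are three possibilities.

\begin{itemize}
\item $u_1>u_2$. Then $D_1\ge e^{-u_1/\beta}/u_1$, so the limit of $u_1$ is positive. By \eqref{twoeq}, $\dot\lambda_1$ has a finite negative limit, so $\lambda_1=yz\approx T-t$. Either $u_2=u_3$, or
\[
\frac{D_2}{D_3}=-\frac{f(u_2)(u_1-u_3)}{f(u_3)(u_1-u_2)}
\]
is constant. In both cases $y\approx z\approx(T-t)^{1/2}$.

\item $u_1=u_2>u_3$. Then $u_1\to0$ while $D_3=f(u_3)/(u_1-u_3)^2$ has a positive limit, so $u_3\approx u_1^2$. It follows that $\dot u_1=u_1\sqrt{u_3}\,(1-\beta/u_1-\beta/u_3)$ has a finite negative limit. Thus $\lambda_3=u_1\approx T-t$ and $\lambda_1=\lambda_2=\sqrt{u_1u_3}\approx(T-t)^{3/2}$.

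\item $u_1=u_2=u_3$. Then $2\dot x=x^2-2\beta$, so $x\sim\beta(T-t)$. This solution is already in \cite{PPZ}.
\end{itemize}
This proves (c).

Suppose that the solution exists for all $t<0$. Then $\beta\ge0$, since otherwise $\dot x\ge|\beta|$. Also $\delta=0$, since otherwise \eqref{twoeq} gives $\p_t(1/\delta)\ge1/2$. Conversely, if $\delta=0$, then
\begin{equation}\label{back}
2\dot x=y^2-2\beta,\qquad\p_ty^2=x(y^2-\beta)-\beta y^2/x .
\end{equation}
If $\beta=0$, then as $t$ decreases $x$ stays bounded and $y$ decays at most exponentially. If $\beta>0$, then $\p_ty^2$ is negative for $y^2\le\beta$ and positive for $y^2>2\beta$. So for $t<0$, $y$ stays in a compact subinterval of $(0,\infty)$, and $x\ge y$ grows at most linearly. In both cases the solution exists for all $t<0$. Theorem \ref{Main2} is proved.

\section{The Anomaly flow with a non-flat bundle}

In this section $\alpha'>0$. Let $h=H^{-1}\dot H$, so that $h=-\nu\sum M_a/\lambda_a$ in a Milnor frame. For a fixed endomorphism $A$ of $W$ we have $\p_t(A^*)=[A^*,h]$, and hence
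\begin{equation}\label{normA}
\p_t|A|^2=\langle h,[A,A^*]\rangle .
\end{equation}
For fixed $\om$, the equation for $H$ is thus a gradient flow of the kind familiar from the work of Kempf and Ness \cite{KN}. We need a quantity which remains monotone when $\om$ evolves as well.

\subsection{A monotonicity formula}

We begin with two algebraic facts. For a matrix $A$ with eigenvalues $\zeta_j$, let $\Delta(A)=|A|^2-\sum|\zeta_j|^2$ be the square of Henrici's departure from normality \cite{He}.

\begin{lemma}\label{normal}
If $A$ is diagonalizable, then $0\le\Delta(A)\le C\,|[A,A^*]|^2$, where $C$ depends only on the eigenvalues of $A$ and their multiplicities.
\end{lemma}

\Proof Order an eigenbasis so that equal eigenvalues are adjacent, and orthonormalize it. Then $A=Z+U$, where $Z$ is diagonal, $U$ is strictly upper triangular, and $U_{jl}=0$ whenever $\zeta_j=\zeta_l$. We have $\Delta(A)=|U|^2$. Let $M=[A,A^*]$ and $J={\rm diag}(1,2,\dots)$. Then $\langle M,J\rangle=\sum(j-l)|U_{jl}|^2$, so $|U|^2\le|J|\,|M|$. On the other hand, $M-[U,U^*]=[U,Z^*]+[Z,U^*]$ has entries $(\bar\zeta_l-\bar\zeta_j)U_{jl}$ above the diagonal. Therefore $c|U|\le|M|+2|U|^2\le(1+2|J|)|M|$. Q.E.D.

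\begin{lemma}\label{positive}
Assume that the $\rho_a$ commute, or that $r=3$ and the basis is standard. Then $\sum_b\langle M_a,M_b\rangle\ge|M_a|^2$ for each $a$.
\end{lemma}

\Proof Expanding the traces gives
\[
\langle M_a,M_b\rangle=|[\rho_a,\rho_b^*]|^2-|[\rho_a,\rho_b]|^2,
\]
which settles the commuting case. In the other case,
\[
\langle[\rho_1,\rho_2^*],\rho_3^*\rangle=\Tr(\rho_2^*[\rho_3,\rho_1])=|\rho_2|^2,\qquad
\langle[\rho_1,\rho_3^*],\rho_2^*\rangle=\Tr(\rho_3^*[\rho_2,\rho_1])=-|\rho_3|^2 .
\]
It follows that
\begin{align*}
\langle M_1,M_2\rangle&=|[\rho_1,\rho_2^*]-\rho_3^*|^2+2|\rho_2|^2-2|\rho_3|^2,\\
\langle M_1,M_3\rangle&=|[\rho_1,\rho_3^*]+\rho_2^*|^2+2|\rho_3|^2-2|\rho_2|^2 .
\end{align*}
The sum is non-negative. The other values of $a$ follow by cyclic permutation. Q.E.D.

\medskip
For the rest of \S4.1, let $r=3$. The forms $de^a$ are then a basis of $\Lambda^2\g^*$, so $\|\Omega\|_\om\om^2=2[\Psi]$ for a positive Hermitian form $\Psi$ on $\g$. By \eqref{lhs}, a standard basis diagonalizes $\om$ if and only if it diagonalizes $\Psi$, and the diagonal entries of $\Psi$ are then the $\psi_a$. The first equation in \eqref{CAF} reads
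\begin{equation}\label{Psi}
2\dot\Psi=g-\beta K_g+\frac{\alpha'}2K_H .
\end{equation}

We follow the flow in a moving standard basis $e_a(t)$ in which $\Psi$ is real. Let $P$ and $K$ be the matrices of $\Psi$ and $K_H$ in this basis. If $P$ is real, a rotation in $SO(3,{\bf R})$ turns the basis into a Milnor frame, so the matrix of $g-\beta K_g$ is real too. A motion $\dot e_a=i\sum_bS_{ab}e_b$, with $S$ real and antisymmetric, keeps the basis standard and contributes $i(SP+PS)$ to $\dot P$. We therefore start from a Milnor frame of $\om_0$, and define $S$ as the unique solution of
\begin{equation}\label{S}
SP+PS=-\frac{\alpha'}4\,{\rm Im}\,K .
\end{equation}
This gives an analytic ODE for $(e_a,P,H)$ with $P$ real, whose solution solves \eqref{CAF}. It exists on all of $[0,T)$, because the bound $\Psi(e_a,e_a)\le\psi_1$ keeps the basis bounded on compact subintervals.

In any standard basis, the $\rho_a$ define a representation of $\mathfrak{su}(2)$. So each $\rho_a$ is diagonalizable, and on a summand of dimension $\ell$ its eigenvalues are $i(j-\frac{\ell+1}2)$, $1\le j\le\ell$. Their squared moduli add up to $\ell(\ell^2-1)/12$. Hence
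\[
\e_a:=\frac{\alpha'}2|\rho_a|^2-\gamma=\frac{\alpha'}2\Delta(\rho_a)\ge0 .
\]
The sum $\e=\e_1+\e_2+\e_3=\frac{\alpha'}2\Tr K-3\gamma$ is unchanged by real rotations. From now on, at each time, we evaluate $\e_a$ and $M_a$ in a Milnor frame obtained from the moving basis by a real rotation.

\begin{lemma}\label{mono}
Along the coupled flow,
\begin{equation}\label{monot}
-\dot\e\ \ge\ 4\psi_2|S|^2+\frac{\alpha'\nu}2\sum_a\frac{|M_a|^2}{\lambda_a},\qquad\mbox{and hence}\qquad\e_a\le-C\lambda_a\,\dot\e ,
\end{equation}
where $C$ depends only on $\nu$ and $\rho$. If $\psi_1$ is bounded on $[0,T)$, the moving basis converges as $t\to T$. If in addition $\psi_3$ is bounded away from $0$, then $T=\infty$ and $H$ converges to a metric.
\end{lemma}

\Proof By \eqref{S}, the motion of the basis contributes to $\p_t\Tr K$ the amount
\[
2i\,\Tr(SK)=-2\,\Tr(S\,{\rm Im}\,K)=-\frac{16}{\alpha'}\Tr(S^TPS).
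\]
In the rotated basis, $\Tr(S^TPS)=\sum_{a<b}(\psi_a+\psi_b)S_{ab}^2\ge\frac12\psi_2|S|^2$. By \eqref{normA}, the motion of $H$ contributes $-\nu\sum_{a,b}\langle M_a,M_b\rangle/\lambda_a$. The two inequalities in \eqref{monot} now follow from Lemmas \ref{positive} and \ref{normal}.

If $\psi_1$ is bounded, then $\lambda_a\le C\psi_2$, and
\[
-\dot\e\ge c\,(\psi_2|S|^2+\e/\psi_2)\ge c\sqrt\e\,|S| .
\]
So $|S|\le-C\p_t\sqrt\e$ while $\e>0$. Once $\e$ vanishes, it stays zero, and so do $S$ and $h$. Thus $\int_0^T|S|\,dt<\infty$, and the basis converges. If $\psi_3$ is also bounded below, then $-\dot\e\ge c\sum|M_a|^2\ge c\sqrt\e\,|h|$, so $\int_0^T|h|\,dt<\infty$ and $H$ converges to a metric. The solution then stays in a compact set, so $T=\infty$. Q.E.D.

\medskip
By Rellich's theorem \cite[Chapter II, \S6]{K}, the analytic family of real symmetric matrices $P(t)$ has an analytic orthonormal eigenbasis. We use it to define the rotations above. The ordered eigenvalues $x\ge y\ge z$ of $P$ are locally Lipschitz, and outside a discrete set of times \eqref{Psi} gives
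\begin{equation}\label{xyz}
2\dot x=yz-\beta\Big(\frac yz+\frac zy\Big)+\gamma_1,\qquad\gamma_a=\gamma+\e_a,
\end{equation}
together with its cyclic permutations. By Lemma \ref{mono}, $\gamma\le\gamma_a\le\gamma+\e(0)$.

\subsection{Proof of Theorem \ref{Main3}}

\subsubsection{The Abelian, nilpotent, and solvable cases}

Suppose that the flow converges. At the limit, $\sum M_a/\lambda_a=0$. If $\pi$ is the orthogonal projection on a $\rho$-invariant subspace, then $\Tr(\pi M_a)=|\pi\rho_a(1-\pi)|^2$, so the orthogonal complement is also invariant. By Lie's theorem, $\rho$ is a direct sum of one-dimensional representations.

For such a $\rho$, the form $\sum\rho_a\bar e^a$ is closed, so $\Tr(F\wedge F)=0$ for every $H$, and $\om(t)$ solves \eqref{AF}. It remains to see that $H$ converges when this solution of \eqref{AF} does. In its fixed Milnor frame, let $\e=\sum\Delta(\rho_a)$. By \eqref{normA} and Lemmas \ref{normal} and \ref{positive}, $-\dot\e\ge c\sum|M_a|^2\ge c\sqrt\e\,|h|$. As in Lemma \ref{mono}, $H$ exists for all time and converges. This proves (a). From now on, $r=3$.

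\subsubsection{Stationary points}

At a stationary point, pairing $\sum M_a/\lambda_a=0$ with $\sum M_b$ and using Lemma \ref{positive} gives $M_a=0$. So each $\rho_a$ is normal with imaginary eigenvalues, that is, skew-Hermitian. Conversely, for any standard basis, averaging over $SU(2)$ gives an $H$ for which the $\rho_a$ are skew-Hermitian. Then $K_{ab}=-\Tr(\rho_a\rho_b)$ is a multiple of the Killing form, so $\frac{\alpha'}2K=\gamma I$. With such an $H$ and a diagonal metric, $H$ is stationary, and the flow reduces to \eqref{xyz} with $\e_a=0$.

This system has no equilibrium if $\beta\le0$. If $\beta>0$, the first equation in \eqref{twoeq} still holds, so every equilibrium has $y=z$. On the invariant plane $y=z$ the system is
\begin{equation}\label{plane}
2\dot x=y^2+\gamma-2\beta,\qquad2\dot y=\phi(x,y):=xy-\beta\Big(\frac xy+\frac yx\Big)+\gamma .
\end{equation}
An equilibrium requires $\gamma<2\beta$ and $y=k:=\sqrt{2\beta-\gamma}$. Since
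\begin{equation}\label{factor}
kx\,\phi(x,k)=(x-k)\big((\beta-\gamma)x+\beta k\big),
\end{equation}
we obtain the list in (b). The linearization of \eqref{plane} has trace $\frac12(x+\beta x/y^2-\beta/x)$, which is positive for $x\ge y$. So these points are unstable, and (b) is proved.

\subsubsection{Finite-time singularities}

In the variable $s$, the system \eqref{xyz} reads $u_a'=1-\beta\sum_{b\ne a}1/u_b+\gamma_a/\lambda_a$. Suppose that $z^2>2\beta$ at some time, as is automatic for $\beta\le0$. From then on $u_3$ increases and $c\le u_a'\le C$. By Lemma \ref{mono}, the solution continues until $s=\infty$, and then $u_a'\to1$. As in \S3.3.3, $T<\infty$ and $\lambda_a\sim4(T-t)^{-2}$. By \eqref{monot}, $\int_0^T|S|^2dt<\infty$, so the moving basis converges. This is case (i).

Otherwise $\beta>0$ and $z^2\le2\beta$ on $[0,T)$. Set
\[
\delta=y-z,\qquad w=x-\delta\ge z,\qquad Q=x^2-yz\ge x\delta .
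\]
For any solution with $\beta>0$, the equations \eqref{xyz} give
\begin{align}
2\dot\delta&=-\delta\Big(x+\frac{\beta Q}{xyz}\Big)+\e_2-\e_3\ \le\ -x\delta-\frac{\beta\delta^2}{yz}+\e_2,\label{edelta}\\
2\dot w&\ge y^2+\gamma-2\beta-\e_2,\label{ew}\\
2\p_t(yz)&=x(y^2+z^2-2\beta)-\beta\,\frac{y^2+z^2}x+\gamma_2z+\gamma_3y,\label{eyz}\\
2\dot Q&=2x(\gamma_1-\beta)-x\delta^2\Big(1+\frac{2\beta}{yz}\Big)+\beta\,\frac{y^2+z^2}x-\gamma_2z-\gamma_3y.\label{eQ}
\end{align}
For \eqref{ew} and \eqref{eQ} we used $y/z+z/y=2+\delta^2/(yz)$, and for \eqref{ew} also $yz+x\delta\ge y^2$.

By \eqref{edelta}, $2\dot\delta\le-\delta^2+\e$, so $\delta$ is bounded. As $z$ is bounded, we get
\begin{equation}\label{bounds}
y\le C,\qquad\dot x\le C .
\end{equation}
Assume that $T<\infty$. Then $x$ is bounded and $\dot x,\dot y,\dot z\le C$, so $x,y,z$ have limits at $T$. By Lemma \ref{mono}, $z\to0$. If the limit of $y$ were positive, we would have $z\le C(T-t)$ and $\dot y\le C-c/(T-t)$, which is impossible. So $y\to0$, and all the $\lambda_a$ tend to $0$. The moving basis converges, so $\om(t)\to0$. This is case (ii).

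We shall need two sufficient conditions for collapse.

\begin{lemma}\label{collapse}
Let $\beta>0$ and $\e(0)\le\e_*$. Constants below may depend on $\alpha',\beta,\nu,\rho$.

{\rm (a)} For each $x_0>0$ there is $y_0=y_0(x_0,\e_*)>0$ such that the flow collapses if $x\ge x_0$ and $y\le y_0$ at some time.

{\rm (b)} If $\gamma<2\beta$, there is $C_0$ such that the flow collapses if $2/x-C_0\e>2/k$ at some time.
\end{lemma}

\Proof (a) Let $t_1$ be such a time, and take $y_0$ small. For $t_1\le t\le t_1+y_0$, \eqref{edelta} and \eqref{ew} give $\delta\le Cy_0$ and $x\ge w\ge x_0-Cy_0\ge x_0/2$. As long as $yz\le y_0^2$, we have $z\le y_0$ and $y\le Cy_0$, and \eqref{eyz} gives $\p_t(yz)\le-\beta x_0/4$. So the inequality $yz\le y_0^2$ persists, and $T-t_1\le4y_0^2/(\beta x_0)<y_0$. Since $z$ stays bounded, we are in case (ii).

(b) By \eqref{xyz} and \eqref{monot}, $2\dot x\le x^2-k^2-C_0x^2\dot\e$. Hence $q=2/x-C_0\e$ satisfies
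\[
\dot q\ge k^2/x^2-1\ge k^2q^2/4-1
\]
while $q>0$. If $q>2/k$ at some time, it follows that $T<\infty$ and that $x<k$ from then on. We are again in case (ii). Q.E.D.

\subsubsection{Solutions defined for all time}

Let $T=\infty$. Then $\beta>0$ and \eqref{bounds} holds, so $\lambda_a\le C(1+t)$. By \eqref{monot}, $\dot\e\le-c\e/(1+t)$, and hence $\e\to0$. The inequality $2\dot\delta\le-\delta^2+\e$ then gives $\delta\to0$. Combining this with Lemma \ref{collapse}(a), we find that for each $x_0>0$ there is $c>0$ with
\begin{equation}\label{lower}
z(t)\ge c\qquad\mbox{whenever $t$ is large and }x(t)\ge x_0 .
\end{equation}

Suppose first that $x$ is unbounded. If $\gamma\le\beta$, then \eqref{eQ} gives
\[
2\dot Q\le2x\e_1-(\beta-\gamma)(2x-y-z)\le2\e_1\sqrt{Q+C}.
\]
But $\e_1$ is integrable by \eqref{monot}, as $\lambda_1=yz$ is bounded. So $Q$ and $x$ would be bounded. Hence $\gamma>\beta$. By \eqref{eQ} and \eqref{lower},
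\[
\dot Q=x\,(\gamma-\beta+o(1))+O(1)\qquad\mbox{for $x\ge1$, as }t\to\infty .
\]
Thus $\dot Q\ge1$ whenever $t$ and $Q$ are both large. Since $Q$ is unbounded, it tends to infinity, and then $\p_t\sqrt Q\to\frac12(\gamma-\beta)$. So $x\sim\frac12(\gamma-\beta)t$. Now \eqref{eyz} reads $\p_t(yz)=x\,(yz-\beta+o(1))$. As $yz$ is positive and bounded, this forces $yz\to\beta$. Hence $y,z\to\sqrt\beta$, and we are in case (iv).

\medskip
Suppose next that $x$ is bounded. We claim that $\gamma<2\beta$. Indeed, \eqref{monot} gives $\e_2\le-Cxz\,\dot\e\le-Cw\,\dot\e$. If $\gamma\ge2\beta$, then \eqref{ew} shows that $\log w-C\e$ is non-decreasing, so $x\ge w\ge c$. By \eqref{lower} and \eqref{ew}, we get $\dot w\ge c$ for large $t$, contradicting the boundedness of $x$.

By Lemma \ref{collapse}(b), $\liminf x\ge k$, and by \eqref{lower}, $z$ is bounded below. So $H$ and the moving basis converge. Moreover $\e$ and $\delta$ decay exponentially, by \eqref{monot} and \eqref{edelta}. Thus $(x,y)$ solves \eqref{plane} up to errors $O(e^{-ct})$. The bounded function
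\[
L=\frac{y^3}3-k^2y-\int_k^x\phi(\xi,k)\,d\xi
\]
satisfies
\begin{align*}
2\dot L&=(y^2-k^2)\big(\phi(x,y)-\phi(x,k)\big)+O(e^{-ct})\\
&=(y-k)^2(y+k)\Big(x+\frac{\beta x}{ky}-\frac\beta x\Big)+O(e^{-ct}).
\end{align*}
The last factor is at least $x+\beta/k-\beta/x$, which exceeds $k/2$ for large $t$. Hence $(y-k)^2$ is integrable. Since $\dot y$ is bounded, $y\to k$. The function $\phi(x(t),y(t))$ is then uniformly continuous and has a convergent integral, so it tends to $0$. Thus $\phi(x,k)\to0$, and $x$ converges to a root of \eqref{factor}.

It remains to check that the matrix $P$ converges. This is clear if $x\to k$. Otherwise $x-y\ge c$ for large $t$. In an eigenbasis of $P$, the off-diagonal entries of $2\dot P$ are those of $\frac{\alpha'}2{\rm Re}\,K-\gamma I$. This matrix has trace $\e$, and it is non-negative because $\e_1\ge0$ in every rotated basis. So the unit eigenvector of $P$ for the eigenvalue $x$ moves with speed $O(\e)$, and converges. The other two eigenvalues tend to $k$, so $P$ converges. This is case (iii).

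\subsubsection{Existence of solutions defined for all time}

Let $\gamma>\beta>0$, and fix $0<\eta_0<\min(\beta,\gamma-\beta)$. Consider \eqref{plane} on the half-strip $x\ge x_1$, $|y^2-\beta|\le\eta_0$, where $c\le\dot x\le C$. For $x_1$ large, the vector field points strictly outward along both horizontal sides. The points of the segment $x=x_1$ whose orbits leave through the top, and those whose orbits leave through the bottom, form two disjoint, non-empty, relatively open sets. By connectedness, some orbit never leaves. It is of type (iv), and the proof of (c) is complete.

Finally, let $\beta>0$ and $\gamma\le\beta$. The first claim in (d) follows from (c). Along the ray $(m\om_0,H_0)$, the number $\e(0)$ is fixed, while $x(0),y(0),z(0)$ are proportional to $\sqrt m$. The flow expands if and only if $z^2>2\beta$ at some time. Choose $x_0$ with $2/x_0-C_0\e(0)>2/k$, and let $y_0$ be as in Lemma \ref{collapse}(a). By the two parts of that lemma, the flow collapses if and only if $y<y_0$ at some time. These two conditions define disjoint open sets of values of $m$. The first contains all large $m$, and the second contains all small $m$. Hence some $m>0$ lies in neither, and for this $m$ the flow converges. Theorem \ref{Main3} is proved.

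\subsection{Remarks}\label{Remarks}

$\bullet$ In the solvable case, \cite{PPZ} uses a basis with $[e_3,e_1]=e_1$, $[e_3,e_2]=-e_2$, $[e_1,e_2]=0$. In that basis, let $q=|g_{\bar12}|/\sqrt{g_{\bar11}g_{\bar22}}$. A unit normal to $[\g,\g]$ acts on it as $\sqrt{g^{3\bar3}}\,{\rm diag}(1,-1)$, up to a phase. Computing its singular values gives $g^{3\bar3}u_{1,2}=(1\pm q)/(1\mp q)$. So the flow \eqref{AF} converges if and only if
\[
\beta\,g^{3\bar3}=\frac{q}{(1-q^2)\,{\rm artanh}\,q},
\]
where the right hand side is $1$ at $q=0$. In particular, every non-stationary convergent solution has $g_{\bar12}\ne0$. The arXiv version of \cite{PPZ} asserts in \S3.3.3 that such solutions cannot converge. The discrepancy comes from one sign, as Theorem 1 of \cite{PPZ} actually gives
\[
2\|\Omega\|_\om\,\p_tg_{\bar12}=-g^{3\bar3}(1+\beta g^{3\bar3})\,g_{\bar12}.
\]
The convergence proved there for $g_{\bar12}=0$ takes place as $t\to-\infty$, in agreement with \S3.3.2 above.

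\medskip
$\bullet$ By Theorems \ref{Main1} and \ref{Main2}, the non-stationary solutions of \eqref{AF} on $SL(2,{\bf C})$ which exist for all $t\in{\bf R}$ are those with $\beta>0$, $\D=0$, and $u_1>u_2=u_3$. As $t\to-\infty$, \eqref{diff} and \eqref{back} give $u_1\to\infty$ and $u_2\to\beta$. The structure constants in an orthonormal frame therefore tend to $(0,\beta^{-1/2},\beta^{-1/2})$. In this sense, these solutions join the Fei-Yau solution on the solvable group to the Fei-Yau solution on $SL(2,{\bf C})$. The same limiting structure constants appear in case (iv) of Theorem \ref{Main3}.

\medskip
$\bullet$ The results for non-flat bundles are less explicit than those for flat ones. For $\rho\ne0$ on $SL(2,{\bf C})$, we have no closed formula like \eqref{Ddef} for the set of convergent data, and we have not shown that $m$ in Theorem \ref{Main3}(d) is unique. For $r\le2$ and $\rho$ not completely reducible, we have shown only that the flow does not converge.

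\begin{thebibliography}{PPZ2}
{\small
\bibitem[FHP]{FHP} T. Fei, Z. Huang, and S. Picard, {\it The Anomaly flow over Riemann surfaces}, arXiv:1711.08186.

\bibitem[FP]{FP} T. Fei and D.H. Phong, {\it Unification of the K\"ahler-Ricci and Anomaly flows}, Surveys in Differential Geometry, vol. 23, International Press.

\bibitem[FeY]{FeY} T. Fei and S.T. Yau, {\it Invariant solutions to the Strominger system on complex Lie groups and their quotients}, Comm. Math. Phys. 338 (2015), 1183--1195, arXiv:1407.7641.

\bibitem[G]{G} P. Gauduchon, {\it Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B 11 (1997), 257--288.

\bibitem[He]{He} P. Henrici, {\it Bounds for iterates, inverses, spectral variation and fields of values of non-normal matrices}, Numer. Math. 4 (1962), 24--40.

\bibitem[HJ]{HJ} R.A. Horn and C.R. Johnson, {\it Matrix Analysis}, Cambridge University Press, 1985.

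\bibitem[H]{H} C. Hull, {\it Compactifications of the heterotic superstring}, Phys. Lett. B 178 (1986), 357--364.

\bibitem[K]{K} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer, 1966.

\bibitem[KN]{KN} G. Kempf and L. Ness, {\it The length of vectors in representation spaces}, Lecture Notes in Math. 732 (1979), 233--243.

\bibitem[M]{M} J. Milnor, {\it Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.

\bibitem[PPZ]{PPZ} D.H. Phong, S. Picard, and X. Zhang, {\it The Anomaly flow on unimodular Lie groups}, Contemp. Math. 735 (2019), 217--237, arXiv:1705.09763.

\bibitem[PPZ1]{PPZ1} D.H. Phong, S. Picard, and X. Zhang, {\it Geometric flows and Strominger systems}, Math. Z. 288 (2018), 101--113.

\bibitem[PPZ2]{PPZ2} D.H. Phong, S. Picard, and X. Zhang, {\it The Anomaly flow and the Fu-Yau equation}, arXiv:1610.02740.

\bibitem[P1]{P1} M. Pujia, {\it Positive Hermitian curvature flow on complex 2-step nilpotent Lie groups}, arXiv:2002.07210.

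\bibitem[P2]{P2} M. Pujia, {\it The Hull-Strominger system and the Anomaly flow on a class of solvmanifolds}, arXiv:2103.09854.

\bibitem[PU]{PU} M. Pujia and L. Ugarte, {\it The Anomaly flow on nilmanifolds}, arXiv:2004.06744.

\bibitem[St1]{St1} J. Stanfield, {\it Positive Hermitian curvature flow on nilpotent and almost-abelian complex Lie groups}, arXiv:2012.09416.

\bibitem[St2]{St2} J. Stanfield, {\it Positive Hermitian curvature flow on special linear groups and perfect solitons}, arXiv:2112.09344.

\bibitem[S]{S} A. Strominger, {\it Superstrings with torsion}, Nuclear Phys. B 274 (1986), 253--284.

\bibitem[Su]{Su} C. Suan, {\it Anomaly flow II: estimates and long-time existence for the coupled flow}, arXiv:2610.15009.

\bibitem[U]{U} Y. Ustinovskiy, {\it Hermitian curvature flow on complex homogeneous manifolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1553--1572, arXiv:1706.07023.
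}
\end{thebibliography}

\end{document}
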